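# The distance-number of graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every graph with $n$ vertices and maximum degree $\Delta\ge 3$ has a straight-line drawing in the plane with $O_\Delta(n^{1-2/\Delta})$ distinct edge lengths. For $\Delta\ge 8$, almost every $\Delta$-regular graph needs $n^{1-4/\Delta-o(1)}$ lengths. Thus the largest distance-number at fixed maximum degree $\Delta$ is $n^{1-\Theta(1/\Delta)}$. The upper bound uses only the vertices of a regular polygon, and it is optimal up to a constant factor for drawings on a circle.

## 1. Introduction

A *drawing* of a graph places its vertices at distinct points of the plane, so that no edge, drawn as a segment, passes through a third vertex. Edges may cross. The *distance-number* $\operatorname{dn}(G)$, introduced by Carmi, Dujmović, Morin and Wood [6], is the least number of distinct edge lengths in a drawing of $G$. For complete graphs, determining it is a form of Erdős's distinct distances problem, and the answer is $n^{1-o(1)}$ by the theorem of Guth and Katz [9].

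Sparse graphs can also need many lengths. It is shown in [6] that the distance-number is unbounded at maximum degree $\Delta\ge5$, and that it grows polynomially for $\Delta\ge7$, with an exponent that tends to $0.864138\ldots$ as $\Delta$ grows. This leaves a basic question: *does a bound on the degree save a power of $n$ over the complete graph, and if so, how large a power?* We show that it does, and for $\Delta\geq 8$ we determine the saving in the exponent within a factor of two.

**1.1. Notation.** Let $D(n,\Delta)$ be the largest distance-number of a graph with $n$ vertices and maximum degree at most $\Delta$. Throughout, $\Delta$ is fixed, and constants may depend on it unless they are called absolute. *Almost every* $\Delta$-regular graph means a proportion tending to $1$ of those on $[n]=\{1,\dots,n\}$, as $n\to\infty$ with $\Delta n$ even.

**1.2. Main result.**

**Theorem 1.** *For every $\Delta\ge8$ there is a constant $C$ such that, for all large $n$,*
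$$\frac{n^{1-4/\Delta}}{(\log n)^{C}}\;\le\; D(n,\Delta)\;\le\; C\,n^{1-2/\Delta}.$$

We do not determine the exact exponent. We also do not address whether the distance-number is bounded for $\Delta\le4$.

**1.3. Drawings on a regular polygon.** For the upper bound, both the available points and the available lengths can be fixed before the graph is known.

**Theorem 2.** *For every $\Delta\ge3$ there is a constant $C$ with the following property. For each $n$ there are a regular polygon with at most $Cn$ vertices and a set $L$ of at most $Cn^{1-2/\Delta}$ lengths such that every graph with $n$ vertices and maximum degree at most $\Delta$ has a drawing on the vertices of the polygon with all edge lengths in $L$.*

**1.4. Random regular graphs.** The lower bound holds for typical graphs, and it is polynomial from degree five on.

**Theorem 3.** *For every $\Delta\ge5$ there is a constant $C$ such that almost every $\Delta$-regular graph $G$ satisfies*
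$$\operatorname{dn}(G)\ge n^{(\Delta-4)/\max(\Delta,8)}\,(\log n)^{-C}.$$

Theorem 1 follows from Theorems 2 and 3, adding an isolated vertex when $\Delta n$ is odd. For vertices on a circle, the order of the bound in Theorem 2 is exact.

**Theorem 4.** *For every $\Delta\ge3$ there is a constant $c>0$ such that, for almost every $\Delta$-regular graph, every drawing with all vertices on one circle has at least $cn^{1-2/\Delta}$ edge lengths.*

**1.5. Proof strategy.** The length of a chord of a regular polygon depends only on the difference of the indices of its ends. So Theorem 2 asks for an injective integer labelling with few differences along edges. There are three steps:

- We order the vertices in $\Delta$ ways, so that the ends of each edge are close in two of the orders.
- Along each order we run a walk with bounded steps in a box of $\mathbb Z^3$ with $O(n^{1/\Delta})$ points. A vertex is labelled by its $\Delta$ positions, so each edge difference is bounded in two of its $\Delta$ blocks.
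- We choose the walks so that each label is used a bounded number of times.

The last step is the main difficulty, since a box is not an expander. We build each walk as a sum of motions at dyadic scales, and apply the Local Lemma once per scale.

For Theorem 3 we count the graphs that can be drawn with few lengths. A vertex with few possible neighbours has few choices for its edges. A vertex with many possible neighbours has few possible positions once a small sample of the drawing is known. An incidence bound balances these two costs.

**1.6. Roadmap.** Part I constructs the walks (Proposition 2.1). Part II deduces Theorem 2. Part III proves the incidence bound (Proposition 6.1) and Theorems 3 and 4.

**1.7. Related work.** The $\Delta$ orders, and the plan of separating vertices one coordinate at a time, are due to Alon and Capalbo [2, 3]. They used walks on expanders to construct optimal universal graphs. Applying the Local Lemma repeatedly with summable losses goes back to Leighton, Maggs and Rao [10].

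The closest result to Theorem 2 that we know is by Alon, Benjamini, Zakharov and Zhukovskii [1]. They show that, in a suitably chosen abelian group, every graph of maximum degree $\Delta$ has an injective labelling with $n^{1-2/\Delta}(\log n)^{O(1)}$ edge sums. They also show that random regular graphs need $\Omega(n^{1-2/\Delta})$ sums in every abelian group. Theorem 4 is a counterpart of their lower bound. Our labelling is in the integers, as the geometric application requires, and loses no logarithm.

Counting drawings by sign patterns is the method of [6]. The incidence bound uses the framework of Elekes and Sharir [7] and the theorem of Guth and Katz [9], in the bipartite form developed by Mathialagan [11].

# I. Walks

## 2. Walks with bounded load

A *walk* is a map $X:[n]\to\mathbb Z^3$ with $\|X(t)-X(t-1)\|_\infty\le1$ for $1<t\le n$. For $h\ge0$, put
$$B_h=\{0,1,\dots,2^{h+1}-1\}^3 .$$

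**2.1. The key proposition.** The following is the main result of Part I. It is proved in Section 3.

**Proposition 2.1.** *There is an absolute integer constant $K$ with the following property. Let $H\ge0$ be an integer, and let $[n]$ be partitioned into classes of size at most $8^H$. Then there is a walk $X:[n]\to B_H$ that takes each value at most $K$ times on each class.*

**2.2. A random walk at one scale.** Fix $h\ge1$ and put $M=2^{h+1}$. Choose independent uniform elements $\xi_0,\xi_1,\dots$ of $(\mathbb Z/M)^3$, called *anchors*. Let $\delta_j\in\{0,\dots,M-1\}^3$ represent $\xi_{j+1}-\xi_j$.

For a time $t$, write
$$\left\lfloor \frac{t+2^{h-1}}{2^h}\right\rfloor=Mj+r,\qquad 0\le r<M .$$
The times with a given value of $j$ form the $j$th *block*. Define $\varphi:\mathbb Z/M\to\{0,\dots,2^h-1\}$ by $\varphi(x)=\min(x,M-1-x)$ for $0\le x<M$, and set
$$Y_h(t)=\varphi\bigl(\xi_j+\min(\delta_j,r)\bigr).$$
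Here $\varphi$ and the minimum act coordinatewise.

**Lemma 2.2.** *The random map $Y_h$ has these properties:*

- **(A)** *It is a walk, and $Y_h(t)=Y_h(t-1)$ unless $t$ is an odd multiple of $2^{h-1}$.*
- **(B)** *For each $t$, the point $Y_h(t)$ is uniform on $\{0,\dots,2^h-1\}^3$.*
- **(C)** *Each block has at most $2\cdot4^h$ times. On the $j$th block, $Y_h$ depends only on $\xi_j$ and $\xi_{j+1}$.*

*Proof.* The number $Mj+r$ changes only at odd multiples of $2^{h-1}$, where it increases by one. When $r$ increases by one, each coordinate of $\xi_j+\min(\delta_j,r)$ increases by zero or one. At $r=M-1$ this point is $\xi_{j+1}$, where the next block starts. The values of $\varphi$ at consecutive residues differ by at most one, which proves (A).

The variables $\xi_j$ and $\delta_j$ are independent, so $\xi_j+\min(\delta_j,r)$ is uniform. Since $\varphi$ is two-to-one, (B) follows. Statement (C) is immediate from the definition. $\square$

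**2.3. Smoothed loads.** Let $\kappa_h$ be the probability mass function of $U_1+\dots+U_h$, where the $U_l$ are independent and $U_l$ is uniform on $\{0,\dots,2^l-1\}^3$. Then
$$\operatorname{supp}\kappa_h\subseteq B_h,\qquad \kappa_h\le8^{-h}. \tag{1}$$
Fix a partition of $[n]$. For a map $S:[n]\to\mathbb Z^3$, a class $A$, and a point $z\in\mathbb Z^3$, define
$$\Phi_h^S(A,z)=\sum_{t\in A}\kappa_h\bigl(z-S(t)\bigr).$$
By Lemma 2.2(B),
$$\mathbb E\,\Phi_{h-1}^{S+Y_h}(A,z)=\Phi_h^S(A,z). \tag{2}$$
Call a time $t$ *relevant* to $(A,z)$ if $t\in A$ and $z-S(t)\in B_h$.

**Lemma 2.3.** *If $\Phi_h^S\le2$ everywhere, then at most $128\cdot8^h$ times are relevant to any pair $(A,z)$.*

*Proof.* If $t$ is relevant, then $\kappa_h(\,\cdot-S(t))$ has total mass one and is supported on $z-B_h+B_h$. This set has at most $64\cdot8^h$ points. Sum $\Phi_h^S(A,\cdot)$ over it. $\square$

## 3. Proof of Proposition 2.1

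We fix the scales from the largest to the smallest, keeping every smoothed load close to its expectation.

**3.1. Removing one scale.**

**Lemma 3.1.** *There is an absolute integer $h_0\ge1$ such that the following holds for all $h>h_0$. If $\Phi_h^S\le2$ everywhere, then some outcome of $Y_h$ satisfies*
$$\Phi_{h-1}^{S+Y_h}(A,z)\le\Phi_h^S(A,z)+h^{-2}\qquad\text{for all } A,z.$$

*Proof.* Let $E_{A,z}$ be the event that the inequality fails at $(A,z)$. Only relevant times can contribute to its left side, because $Y_h(t)+\operatorname{supp}\kappa_{h-1}\subseteq B_h$. We may therefore discard the pairs with no relevant time, and finitely many events remain.

We first bound the probability of $E_{A,z}$. Write $\Phi_{h-1}^{S+Y_h}(A,z)=\sum_jW_j$, where $W_j$ is the contribution of the $j$th block. By (1) and Lemma 2.2(C),
$$0\le W_j\le b:=2\cdot4^h\cdot8^{-(h-1)}=16\cdot2^{-h}.$$
The $W_j$ with even $j$ are independent, as are those with odd $j$. By (2), each of these two sums has mean at most $2$, and hence variance at most $2b$. Bernstein's inequality shows that each exceeds its mean by $\varepsilon\le1$ with probability at most $\exp(-\varepsilon^2/(5b))$. Taking $\varepsilon=1/(2h^2)$ gives
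$$\Pr(E_{A,z})\le p_h:=2\exp\left(-\frac{2^h}{320h^4}\right).$$

Next we bound the dependencies. Associate with $E_{A,z}$ the two anchors of each block that contains a relevant time. These anchors determine the event, and by Lemma 2.3 there are at most $256\cdot8^h$ of them. An anchor affects at most $4\cdot4^h$ times, and each time is relevant to $|B_h|=8\cdot8^h$ pairs. So each event shares an anchor with at most $2^{8h+13}$ events.

For all sufficiently large $h$ we have $e\,p_h(2^{8h+13}+1)\le1$. The Lovász Local Lemma [8] then gives an outcome in which none of the events occurs. $\square$

**3.2. Combining the scales.** Put $K=128\cdot8^{h_0}$. If $H\le h_0$, the constant walk $X=0$ works.

Otherwise start with $S_H=0$. By (1) and the bound on class sizes, $\Phi_H^{S_H}\le1$. For $h=H,H-1,\dots,h_0+1$, choose $Y_h$ by Lemma 3.1 and set $S_{h-1}=S_h+Y_h$. The hypothesis of the lemma holds at every step, because $1+\sum_{h\ge2}h^{-2}<2$.

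Let $X=S_{h_0}=Y_{h_0+1}+\dots+Y_H$. Its values lie in $B_H$. By Lemma 2.2(A), at most one summand changes at any time, so $X$ is a walk.

Finally, $\Phi_{h_0}^X\le2$. Every $t\in A$ with $X(t)=z$ is relevant to $(A,z)$ at scale $h_0$, so Lemma 2.3 bounds the number of these times by $K$. $\square$

# II. Drawings

## 4. Proof of Theorem 2

**4.1. Linear orders.** We use the decomposition theorem of Alon and Capalbo.

**Proposition 4.1** ([2]). *Let $\Delta\ge2$, and let $G=(V,E)$ have $n$ vertices and maximum degree at most $\Delta$. Then $G$ has spanning subgraphs $G_1,\dots,G_\Delta$ such that each edge lies in exactly two of them, and each $G_j$ is isomorphic to a subgraph of the fourth power of the $n$-vertex path.*

Thus there are bijections $\pi_1,\dots,\pi_\Delta:V\to[n]$ such that each edge $uv$ satisfies $|\pi_j(u)-\pi_j(v)|\le4$ for at least two values of $j$.

**4.2. Labels in a box.** Let $q=8^H$ be the least power of $8$ with $q\ge n^{1/\Delta}$, so that $q<8n^{1/\Delta}$. Put $w=2^{H+1}$, so that $|B_H|=w^3=8q$.

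**Lemma 4.2.** *There are walks $X_1,\dots,X_\Delta:[n]\to B_H$ such that, with $f_j=X_j\circ\pi_j$, each fiber of $(f_1,\dots,f_j)$ has at most $K^jq^{\Delta-j}$ vertices, for $0\le j\le\Delta$.*

*Proof.* For $j=0$ the only fiber is $V$, and $n\le q^\Delta$. Suppose $f_1,\dots,f_{j-1}$ are given. Split each of their joint fibers into at most $K^{j-1}q^{\Delta-j}$ classes of size at most $q$. Transfer these classes to $[n]$ by $\pi_j$, and let $X_j$ be the walk from Proposition 2.1. Each class contributes at most $K$ vertices to a new fiber. $\square$

The fibers of $(f_1,\dots,f_\Delta)$ have at most $K^\Delta$ vertices. Choose $f_0:V\to\{0,\dots,K^\Delta-1\}$ injective on each of them. Then
$$F=(f_1,\dots,f_\Delta,f_0):V\to\mathbb Z^{3\Delta+1}$$
is injective.

**4.3. Differences along edges.** Let $\mathcal D$ be the set of integer vectors $(d_1,\dots,d_\Delta,d_0)$, with $d_j\in\mathbb Z^3$ for $j\geq 1$, such that:

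- $|d_0|<K^\Delta$, and $\|d_j\|_\infty<w$ for every $j\ge1$;
- $\|d_j\|_\infty\le4$ for at least two indices $j\ge1$.

This set depends only on $n$ and $\Delta$. Since the $X_j$ are walks, $F(u)-F(v)\in\mathcal D$ for every edge $uv$. Moreover,
$$|\mathcal D|\le2K^\Delta\binom{\Delta}{2}\,9^6\,(64q)^{\Delta-2}=O\bigl(n^{1-2/\Delta}\bigr).$$

**4.4. Placing the vertices.** Define the linear map
$$\lambda(y_0,\dots,y_{3\Delta})=\sum_{l=0}^{3\Delta}y_lw^l,$$
and put $N=K^\Delta w^{3\Delta}\le(64K)^\Delta n$. By uniqueness of base-$w$ digits, $x=\lambda\circ F$ maps $V$ injectively into $\{0,\dots,N-1\}$.

Place $v$ at the point $e^{2\pi i\,x(v)/N}$. No three points of a circle are collinear, so this is a drawing. Every edge has its length in
$$L=\bigl\{\,2\,|\sin(\pi\lambda(d)/N)| : d\in\mathcal D\,\bigr\},$$
and $|L|\le|\mathcal D|$. Neither $N$ nor $L$ depends on $G$. $\square$

# III. Lower bounds

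## 5. Preliminaries

This section states the published results used in the counting arguments.

**5.1. Sign patterns.** If $m\ge N\ge2$, then $m$ real polynomials of degree at most $d$ in $N$ variables take at most
$$(50dm/N)^N \tag{3}$$
sign patterns in $\{-,0,+\}^m$; see [12, Theorem 6.2.1]. We repeat polynomials when needed to ensure $m\ge N$.

We also apply this to first-order statements over the reals. Suppose $m$ statements are obtained by substituting variables into a fixed finite list of formulas. By quantifier elimination, each is a Boolean combination of $O(1)$ polynomial sign conditions of degree $O(1)$. Hence they take at most $(O(m/N))^N$ patterns of truth values.

**5.2. The Guth–Katz bounds.** A *regulus* is a hyperboloid of one sheet or a hyperbolic paraboloid.

**Proposition 5.1** ([9]).

- **(A)** *A set of $n$ points in the plane contains $O(n^3\log n)$ quadruples $(a,b,a',b')$ with $|a-b|=|a'-b'|\ne0$.*
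- **(B)** *Consider at most $N^2$ lines in $\mathbb R^3$, with $O(N)$ in any plane or regulus. For $2\le j\le N$, the number of points on at least $j$ of the lines is $O(N^3/j^2)$.*

**5.3. Regular graphs.** For large $n$ with $\Delta n$ even, the number of $\Delta$-regular graphs on $[n]$ is at least
$$\bigl(c_\Delta\,n^{\Delta/2}\bigr)^n \tag{4}$$
for some $c_\Delta>0$ [4]. For $\Delta\ge3$, almost all of them are connected [5].

## 6. Rich points

Let $P$ be a set of at most $n$ points in the plane, where $n\geq 2$, and let $L$ be a set of at most $k\le n$ positive lengths. A point $x$ of the plane is *$r$-rich* if $|x-p|\in L$ for at least $r$ points $p\in P$. Put $R=\sqrt{kn}$.

**Proposition 6.1.** *For $r\ge2$, the number of $r$-rich points is at most*
$$\frac{4R^4}{r^2},\qquad\text{and it is also}\qquad O\!\left(n+\frac{nR^4\log^2n}{r^4}\right).$$

The proof is in Section 6.3, after two lemmas.

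**6.1. Rotations as points.** Identify the plane with $\mathbb C$. Represent the rotation with center $c$ and angle $\theta\in(0,2\pi)$ by the point $(c,\cot(\theta/2))\in\mathbb C\times\mathbb R$. The rotations taking $a$ to $b$ then form the line
$$\ell_{ab}=\Bigl\{\Bigl(\tfrac{a+b}{2}+iz\,\tfrac{b-a}{2},\ z\Bigr):z\in\mathbb R\Bigr\}.$$
Every non-horizontal line is $\ell_{ab}$ for exactly one pair $(a,b)$.

Put $\alpha=a-a'$ and $\beta=b-b'$. The lines $\ell_{ab}$ and $\ell_{a'b'}$ are coplanar exactly when $\alpha+\beta$ and $i(\beta-\alpha)$ are linearly dependent over $\mathbb R$. This is the condition
$$|a-a'|=|b-b'|. \tag{5}$$

**Lemma 6.2.** *Let $Q$ be a finite set, disjoint from $P$, with at most $M\geq 1$ points on any line or circle. Let $\mathcal L$ consist of the lines $\ell_{px}$ and $\ell_{xp}$ with $p\in P$ and $x\in Q$. Then at most $2n$ lines of $\mathcal L$ pass through any point or lie in any plane, and at most $4(2n+M)$ lie in any regulus.*

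*Proof.* By (5), the lines $\ell_{px}$ with $p$ fixed are pairwise skew, and so are the lines $\ell_{xp}$. This gives the bound for points and planes.

The lines on a regulus form two rulings, each of which is a smooth conic in Plücker coordinates. Consider one ruling. For a line $\{(c+zd,z)\}=\ell_{ab}$, the real and imaginary parts of $c$ and $d$ are, up to sign, Plücker coordinates divided by the vertical component of the direction. Also $a=c+id$. So the condition $a=p$ is given by homogeneous linear equations in Plücker coordinates. It therefore holds either for at most two lines of the ruling, or for all its non-horizontal lines.

If the first alternative holds for every $p\in P$, the ruling contains at most $2n$ lines $\ell_{px}$.

Otherwise all its non-horizontal lines have the form $\ell_{pb}$ for a single $p$. They are all coplanar with a fixed line $m$ of the other ruling. If $m$ is not horizontal, (5) confines $b$ to a circle or a point. If $m$ is horizontal at height $z_0$, then $\ell_{pb}$ meets $m$. Its point at height $z_0$ is an invertible affine function of $b$, so $b$ is confined to a line. In both cases the ruling contains at most $M$ lines $\ell_{px}$.

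The same argument applies to the other ruling and to the lines $\ell_{xp}$. $\square$

**6.2. Equal distances between two sets.**

**Lemma 6.3.** *Let $Q$ be a finite set disjoint from $P$, with $|Q|\ge n$ and at most $4\sqrt{n|Q|}$ points on any line or circle. The number of quadruples $(p,x,p',x')\in(P\times Q)^2$ with $|p-x|=|p'-x'|$ is $O\bigl((n|Q|)^{3/2}\log|Q|\bigr)$.*

*Proof.* For each such quadruple, there is a unique orientation-preserving isometry $g$ with $g(p)=x'$ and $g(x)=p'$. If $g$ is a translation, then $x'$ is determined by $p,p',x$. This accounts for at most $n^2|Q|\le(n|Q|)^{3/2}$ quadruples.

Otherwise $g$ is the intersection point of the distinct lines $\ell_{px'}$ and $\ell_{xp'}$. A point on exactly $j$ lines of $\mathcal L$ accounts for at most $j^2$ quadruples. By Lemma 6.2, Proposition 5.1(B) applies with $N=\lceil2\sqrt{n|Q|}\,\rceil$, and no point is on more than $N$ lines. Each dyadic range of $j$ contributes $O(N^3)$, for a total of $O(N^3\log N)$. $\square$

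**6.3. Proof of Proposition 6.1.** We may assume $r\le n$. There are at most $nk=R^2$ circles with center in $P$ and radius in $L$. Any two meet in at most two points, and an $r$-rich point lies on at least $r^2/4$ pairs of them. This gives the first bound.

For the second, let $Q$ be the set of $r$-rich points outside $P$. We may assume that
$$|Q|\ge\max\bigl(n,\ nR^4/r^4\bigr).$$
Since $r\le n$, this implies $kn/r\le\sqrt{n|Q|}$.

Let $\Gamma$ be a line or a circle. Every $p\in P$, other than the center of $\Gamma$, has at most $2k$ points of $\Gamma$ at a distance in $L$. Hence
$$|Q\cap\Gamma|\le\frac{2kn}{r-1}\le4\sqrt{n|Q|},$$
and Lemma 6.3 applies. The first bound shows that $\log|Q|=O(\log n)$.

At least $r|Q|$ pairs in $P\times Q$ have their distance in $L$. By Cauchy–Schwarz and Lemma 6.3,
$$\frac{r^2|Q|^2}{k}=O\bigl((n|Q|)^{3/2}\log n\bigr).$$
Thus $|Q|=O(k^2n^3\log^2n/r^4)$, and $k^2n^3=nR^4$. $\square$

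## 7. Proof of Theorem 3

Put $\mu=\max(2,\Delta/4)$. The theorem follows from the next count.

**Proposition 7.1.** *Let $\Delta\ge5$ and $1\le k\le n/\log n$. For large $n$, the number of $\Delta$-regular graphs on $[n]$ with distance-number at most $k$ is at most*
$$\bigl(n^{1+\Delta/4}\,k^{\mu}\,(\log n)^{O(1)}\bigr)^n .$$

**7.1. Theorem 3 from Proposition 7.1.** Take $k=\lfloor n^{(\Delta-4)/(4\mu)}(\log n)^{-C}\rfloor$. For large enough $C$, the bound in the proposition is at most $(n^{\Delta/2}/\log n)^n$. This is negligible compared with (4), and $4\mu=\max(\Delta,8)$. $\square$

The rest of the section proves Proposition 7.1. We encode each graph in stages and bound the number of choices at each stage.

**7.2. Degrees.** Let $p_1,\dots,p_n$ be a drawing of a $\Delta$-regular graph $G$ with lengths among $t_1,\dots,t_k>0$. Let $G^*\supseteq G$ be the graph of *all* pairs $uv$ for which $|p_u-p_v|$ is one of these lengths. Let $d_v$ be the degree of $v$ in $G^*$, and let $D_v$ be the largest power of two not exceeding $d_v$.

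Keep the notation $R=\sqrt{kn}$. Proposition 5.1(A) and Cauchy–Schwarz give
$$\sum_vD_v\le\sum_vd_v=O\bigl(nR\sqrt{\log n}\bigr). \tag{6}$$
Record the sequence $(D_v)$. It has at most $(1+\log_2n)^n$ possible values. Call $v$ *heavy* if $D_v\ge\log^3n$, and let $U$ be the set of the other vertices.

**7.3. A sample.** There is a set $S\subseteq[n]$ with $|S|\le2n/\log n$ such that each heavy vertex $v$ has at least
$$r_v=\frac{D_v}{2\log n}\ge2$$
neighbours of $G^*$ in $S$. To see this, include each vertex independently with probability $1/\log n$. Chernoff's bound shows that the condition fails at a given heavy vertex with probability at most $\exp(-\log^2n/8)$, and that the size condition fails with probability $o(1)$.

Record $S$. There are at most $2^n$ choices.

**7.4. Naming the heavy vertices.** A *name* consists of distinct vertices $s,s'\in S$, indices $j,j'\le k$, and a choice of left or right. It denotes the point, if there is one, at distance $t_j$ from $p_s$ and distance $t_{j'}$ from $p_{s'}$, in the chosen closed half-plane of the directed line $p_sp_{s'}$. There are at most $2n^4$ names, and the position of every heavy vertex has one.

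Record the truth values of all statements of the following two kinds:

- two given names denote the same point;
- a given name denotes a point at distance $t_j$ from $p_s$, for given $j$ and $s\in S$.

These are $n^{O(1)}$ statements of the type in Section 5.1, in $2|S|+k=O(n/\log n)$ variables. So there are $e^{O(n)}$ possible records.

This record determines which names denote the same point, and how rich that point is with respect to $\{p_s:s\in S\}$. For each heavy $v$, now record the first name of $p_v$ in a fixed ordering of the names. The point $p_v$ is $r_v$-rich. By Proposition 6.1, the number of choices is at most $(\log n)^{O(1)}\Lambda(D_v)$, where
$$\Lambda(D)=\min\Bigl(\frac{R^4}{D^2},\ \ n\max(1,R/D)^4\Bigr).$$

**7.5. Recovering $G^*$.** The graph $G^*$ is determined by the at most $n^2k$ statements $|p_u-p_v|=t_j$. Replace each heavy vertex in these statements by its recorded name. They then involve at most $N=2|S|+k+2|U|=O(n)$ variables. By Section 5.1 and the inequality $(n/N)^N\le e^n$, the number of possibilities for $G^*$ is at most
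$$\bigl(O(n^2k/N)\bigr)^N\le e^{O(n)}(nk)^N\le e^{O(n)}R^{4|U|}.$$

For $v\in U$ we have $R^4\le(\log n)^{12}\Lambda(D_v)$. Combining this with Sections 7.3 and 7.4, the number of graphs $G^*$ with a given sequence $(D_v)$ is at most
$$(\log n)^{O(n)}\prod_v\Lambda(D_v). \tag{7}$$

**7.6. Recovering $G$.**

**Lemma 7.2.** *A graph on $[n]$ with degrees $d_v$ has at most $(\Delta+1)^n\prod_vd_v^{\Delta/2}$ spanning $\Delta$-regular subgraphs.*

*Proof.* Orient such a subgraph arbitrarily, with out-degrees $o_v$. The reversed orientation has out-degrees $\Delta-o_v$. So, after reversing if necessary, $\prod_vd_v^{o_v}\le\prod_vd_v^{\Delta/2}$. There are at most $(\Delta+1)^n$ sequences $(o_v)$, and each allows at most $\prod_vd_v^{o_v}$ choices of out-neighbours. $\square$

**7.7. Multiplying the choices.** For every $D\ge1$,
$$\Lambda(D)\,D^{\Delta/2}\le n^{1+\Delta/4}\,k^\mu\,\max(1,D/R)^{\Delta/2}. \tag{8}$$
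To check this, note that $nR^{\Delta/2}=n^{1+\Delta/4}k^{\Delta/4}$ and $R^4n^{\Delta/4-1}=n^{1+\Delta/4}k^2$. There are three cases.

- If $D\ge R$, the left side is at most $nR^{\Delta/2}(D/R)^{\Delta/2}$.
- If $D<R$ and $\Delta\ge8$, it is at most $nR^4D^{\Delta/2-4}\le nR^{\Delta/2}$.
- If $D<R$ and $5\le\Delta<8$, it is at most $R^4\min(D^{\Delta/2-2},\,nD^{\Delta/2-4})$. This is at most $R^4n^{\Delta/4-1}$, using the first term when $D\le\sqrt n$ and the second otherwise.

By (6) and the inequality of arithmetic and geometric means,
$$\prod_v\max(1,D_v/R)\le\Bigl(1+\frac1{nR}\sum_vD_v\Bigr)^n\le(\log n)^{O(n)}. \tag{9}$$

Multiply (7) by the bound of Lemma 7.2, using $d_v<2D_v$. Apply (8) and (9), and sum over the sequences $(D_v)$. This proves Proposition 7.1. $\square$

## 8. Proof of Theorem 4

Put $k=\lfloor cn^{1-2/\Delta}\rfloor$ with $0<c\le1$, and let $m=\Delta n/2$. By Section 5.3, it suffices to count the connected $\Delta$-regular graphs that have a drawing on a circle with at most $k$ lengths.

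**8.1. A spanning tree.** Apply a similarity so that the circle is the unit circle in $\mathbb C$ and $p_1=1$. Write the lengths as $|1-z_1|,\dots,|1-z_k|$ with $|z_j|=1$. For each edge $uv$, the ratio $p_v/p_u$ is $z_j$ or $\bar z_j$ for some $j$.

Record a spanning tree of the graph, together with this information for each tree edge. There are at most $n^{n-2}(2k)^{n-1}$ choices. The record expresses each $p_v$ as a product of fewer than $n$ of the numbers $z_j$ and $\bar z_j$.

**8.2. The remaining edges.** Define $G^*$ as in Section 7.2. It is determined by the signs of the at most $n^2k$ expressions
$$|p_u-p_v|^2-|1-z_j|^2 .$$
Given the tree record, these are polynomials of degree at most $2n$ in $2k$ real variables. By (3), there are $n^{O(k)}=e^{o(n)}$ possibilities for $G^*$.

Each point of the circle has at most two others at a given distance, so $G^*$ has at most $nk$ edges. The edges outside the tree can therefore be chosen in at most
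$$\binom{nk}{m-n+1}\le e^n\,k^{m-n+1}$$
ways.

**8.3. Conclusion.** Altogether there are at most
$$\bigl(C\,n\,k^{\Delta/2}\bigr)^n\le\bigl(C\,c^{\Delta/2}\,n^{\Delta/2}\bigr)^n$$
such graphs, where $C$ does not depend on $c$. For small enough $c$, this is negligible compared with (4). $\square$
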